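\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cr}{C^\ast_r}
\newcommand{\eps}{\varepsilon}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\Alt}{\operatorname{Alt}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\setlist[enumerate]{label=(\roman*)}

\title[$C^\ast$-selflessness of groups of homeomorphisms]{Uniform non-amenability and $C^\ast$-selflessness of groups of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Boudec and Matte Bon proved that a countable group of homeomorphisms with non-amenable rigid stabilizers is $C^\ast$-simple. We show that if this non-amenability is uniform, for instance if the rigid stabilizers have bounded Tarski numbers, then the group is completely $C^\ast$-selfless. In particular its reduced $C^\ast$-algebra has stable rank one and strict comparison. No assumption is made on the dynamics. Our uniformity condition is necessary and sufficient for all rigid stabilizers to be $C^\ast$-selfless. It follows from non-amenability for actions on one-manifolds, for extreme boundary actions, and for topological full groups of minimal Cantor actions. We also prove that the reduced $C^\ast$-algebra of every $C^\ast$-simple group has a unique quasitrace.
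\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial countable group, $\Cr(G)$ its reduced $C^\ast$-algebra and $\tau$ the canonical trace. The group $G$ is \textbf{$C^\ast$-selfless} if the diagonal embedding of $\Cr(G)$ in a norm ultrapower extends to a trace-preserving embedding of $\Cr(G\ast\Z)$. This notion is due to Robert. It implies that $\Cr(G)$ is simple, has stable rank one and strict comparison, and has $\tau$ as its only quasitrace \cite[Theorems 2.6 and 3.1]{Ro1}. Ozawa \cite{Oz} introduced a stronger property, \textbf{complete $C^\ast$-selflessness}, which we recall in \S\ref{ss-selfless}.

Selflessness is known for free groups \cite{AGKP}, for acylindrically hyperbolic groups with trivial finite radical \cite{Oz}, and for linear groups with trivial amenable radical \cite{Vi}. Whether every non-trivial $C^\ast$-simple group is $C^\ast$-selfless is an open problem \cite[Problem XCI]{STW}; see \cite{Be} for a recent account.

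\subsection{Micro-supported actions}

Suppose that $G$ is a group of homeomorphisms of a non-empty Hausdorff space $X$. The \textbf{rigid stabilizer} of a non-empty open set $U$ is the subgroup $G_U$ of elements fixing every point outside $U$. Le Boudec and Matte Bon showed that non-amenability of all the $G_U$ passes to the non-trivial uniformly recurrent subgroups of $G$, and hence forces $G$ to be $C^\ast$-simple \cite[Theorem 1.1 and Corollary 1.3]{LM1}. They later sharpened the statement about subgroups to a commutator lemma \cite{LM2}.

The $C^\ast$-algebraic conclusion has been strengthened for particular kinds of dynamics. Arimoto \cite{Ar} obtained selflessness in the setting of extreme boundary actions, which covers Thompson's groups $T$ and $V$. Bruce and Geffen \cite{BG} proved it for Thompson's group $F$, using central sequences supported near an endpoint of the interval. For $F$ and $T$ these results use the non-amenability of $F$ \cite{OA1}. Kerr and Petrakos \cite{KP} proved stable rank one for certain topological full groups, and left selflessness open for them.

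Our main result has no dynamical hypothesis. A group $H$ is non-amenable exactly when $\Cr(H)$ has no character, that is, no unital homomorphism to $\C$. We call a family of groups $(H_i)$ \textbf{$C^\ast$-uniformly non-amenable} if the $\ell^\infty$-product $\prod_i \Cr(H_i)$ has no character.

\begin{thm}\label{t-main}
Let $G$ be a countable group of homeomorphisms of a Hausdorff space $X$. The following are equivalent:
\begin{enumerate}
\item the rigid stabilizers of $G$ form a $C^\ast$-uniformly non-amenable family;
\item every rigid stabilizer of $G$ is $C^\ast$-selfless;
\item every countable subgroup of $\homeo(X)$ containing $G$ is completely $C^\ast$-selfless, and so are all its rigid stabilizers.
\end{enumerate}
\end{thm}

The hypothesis of \cite[Corollary 1.3]{LM1} says that each rigid stabilizer has a finite \textbf{Tarski number}, the least number of pieces in a paradoxical decomposition. Replacing ``finite'' by ``bounded'' is enough for (i).

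\begin{cor}\label{c-tarski}
If the rigid stabilizers of $G$ have bounded Tarski numbers, then $G$ is completely $C^\ast$-selfless. This applies in particular if they all contain non-abelian free subgroups.
\end{cor}

In several situations uniformity comes for free.

\begin{thm}\label{t-automatic}
Let $G$ be a countable group of homeomorphisms of a Hausdorff space $X$, with non-amenable rigid stabilizers. The conditions of Theorem \ref{t-main} hold in each of the following cases:
\begin{enumerate}
\item for every non-empty open $U$ there is a non-empty open $W$ such that $U$ contains arbitrarily many pairwise disjoint $G$-translates of $W$;
\item $X$ is compact, and the action is minimal and extremely proximal;
\item $X$ is a one-manifold;
\item $G$ is the topological full group of a minimal action on the Cantor set.
\end{enumerate}
\end{thm}

Selflessness in case (ii) is due to Arimoto \cite{Ar}.

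We do not prove that non-amenability of the rigid stabilizers suffices in complete generality, and we know no example where it fails to imply condition (i) of Theorem \ref{t-main}. In such an example, some rigid stabilizer would be $C^\ast$-simple and not $C^\ast$-selfless. On the other hand (i) is not a formal consequence of simplicity, since a product of simple infinite-dimensional unital $C^\ast$-algebras can have a character \cite{RR}.

\subsection{Application to quasitraces}

Part of the argument needs no uniformity, and works for all $C^\ast$-simple groups. These have a unique trace \cite{BKKO}. Quasitraces on exact $C^\ast$-algebras are traces \cite{Ha1}, but this fails in general \cite{OA3}. For Thompson's group $F$, uniqueness of the quasitrace is a main step in \cite{BG}.

\begin{thm}\label{t-quasi}
Let $G$ be a non-trivial countable $C^\ast$-simple group. Then $\tau$ is the only quasitrace on $\Cr(G)$. Consequently $\Cr(G)\otimes M_{2^\infty}$ is selfless, and $G$ is $C^\ast$-selfless if and only if the Cuntz semigroup of $\Cr(G)$ is almost unperforated.
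\end{thm}

Thus the original hypothesis of Le Boudec and Matte Bon always gives selflessness after tensoring with the CAR algebra $M_{2^\infty}$.

\subsection{Examples}

The groups in the next statement were shown to be $C^\ast$-simple in \cite[Section 4]{LM1}, where their definitions can be found.

\begin{cor}\label{c-examples}
The following countable groups are completely $C^\ast$-selfless:
\begin{enumerate}
\item groups of homeomorphisms of the Cantor set containing Thompson's group $V$, and Brin's groups $nV$;
\item Monod's groups $H(A)$ and $G(A)$, for a countable dense subring $A$ of $\mathbb R$, and the Lodha--Moore group;
\item branch groups containing a non-abelian free subgroup, and non-amenable regular branch groups;
\item topological full groups of free minimal Cantor actions of non-amenable groups.
\end{enumerate}
Given the non-amenability of $F$ \cite{OA1}, the same holds for every countable group of homeomorphisms of the circle containing $F$, including $F$ and $T$.
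\end{cor}

\subsection*{Organization}

Section \ref{s-prelim} recalls Ozawa's criterion for selflessness and derives a divisibility property from the absence of characters. Section \ref{s-main} contains the proof of Theorem \ref{t-main}. Its key step is Proposition \ref{p-key}, which obtains from an arbitrary non-trivial boundary the operators required by Ozawa's criterion, at the price of passing to matrices. The matrices are then absorbed into a rigid stabilizer. The remaining statements are proved in Section \ref{s-appl}.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation and terminology}

We write $\lambda_g$ for the left regular representation of $G$. If $H\le G$, we view $\Cr(H)$ inside $\Cr(G)\subset\B(\ell^2G)$. Tensor products are minimal, $\U$ is a free ultrafilter on $\mathbb N$, and ultraproducts are taken in norm. A \textbf{quasitrace} means a normalized $2$-quasitrace.

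An \textbf{$H$-boundary} is a compact $H$-space $Z$ such that the orbit closure of every probability measure on $Z$ contains all Dirac masses. If $H$ is non-amenable, its Furstenberg boundary $\partial_FH$ has more than one point. It then has no isolated points, because a minimal space with an isolated point is finite, and a finite boundary is a point.

\subsection{Selflessness}\label{ss-selfless}

Put $A=\Cr(G)$. The group $G$ is completely $C^\ast$-selfless if the embedding $\theta\colon\Cr(G\ast\Z)\to A^\U$ can be chosen so that it induces a continuous map $\Cr(G\ast\Z)\otimes C\to(A\otimes C)^\U$ for every unital $C^\ast$-algebra $C$. The following criterion is Ozawa's \cite[\S\S5--6]{Oz}. We recall the argument, as we also need it with matrices.

\begin{lemma}[Ozawa]\label{l-ozawa}
Let $G$ be a countably infinite group. Suppose that $x_n\in M_{k_n}\otimes A$ and $T_n\in M_{k_n}\otimes\B(\ell^2G)$ satisfy
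\[
\|x_n-T_n-T_n^*\|\to0,\qquad \|T_n^*(1\otimes\lambda_g)T_n-\tau(\lambda_g)\|\to0\quad(g\in G).
\]
Then the diagonal embedding of $A$ extends to a trace-preserving embedding $\theta$ of $\Cr(G\ast\Z)$ in $\prod_\U(M_{k_n}\otimes A)$. If all $k_n$ equal $1$, then $G$ is completely $C^\ast$-selfless.
\end{lemma}

\begin{proof}
In the ultraproduct, $(T_n)$ defines an isometry $T$ such that $T^*aT=\tau(a)$ for $a\in A$, and $T+T^*\in\prod_\U(M_{k_n}\otimes A)$. Let $\mathcal T$ be the universal $C^\ast$-algebra generated by a unital copy of $A$ and an isometry $t$ with $t^*at=\tau(a)$. This is the Toeplitz--Pimsner algebra of the correspondence $\ell^2G\otimes A$, and it is the reduced free product of $A$ with the Toeplitz algebra \cite[\S4.6]{BO}. The element $t+t^*$ is semicircular and free from $A$. A suitable continuous function of it is a Haar unitary, so $C^\ast(A,t+t^*)$ contains $\Cr(G\ast\Z)$. Sending $t$ to $T$ defines $\theta$. It is injective and trace-preserving because $\Cr(G\ast\Z)$ is simple with a unique trace \cite{PS}.

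Finally $\mathcal T\otimes C$ is the Toeplitz--Pimsner algebra of the correspondence $\ell^2G\otimes A\otimes C$ over $A\otimes C$. When all $k_n$ equal $1$, the isometry $T\otimes1$ defines a representation of this correspondence in $(\B(\ell^2G)\otimes C)^\U$. The universal property gives the required continuity.
\end{proof}

\subsection{Characters and divisibility}

Let $B\subset\B(\mathcal H)$ be a unital $C^\ast$-algebra. A map $\psi\colon M_k\to B$ has \textbf{order zero} if $\psi(a)=h\pi(a)$, where $h=\psi(1)$ is positive and $\pi\colon M_k\to B''$ is a $\ast$-homomorphism whose range commutes with $h$. By \cite{WZ} this agrees with the usual definition; we do not ask $\psi$ to be contractive. Approximating the square root by polynomials without constant term shows that $h^{1/2}\pi(a)\in B$.

\begin{defin}
We say that $B$ has a \textbf{divisible unit} if for every $\eps>0$ there is $m$ such that, for every $r\ge1$, there are order zero maps $\psi_1,\dots,\psi_m\colon M_{2^r}\to B$ with $\|1-\sum_l\psi_l(1)\|\le\eps$.
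\end{defin}

The point is that $m$ does not depend on $r$. This is a variant of the covering conditions studied in \cite{RR,KR}. It passes to unital overalgebras. It also excludes characters, since a character vanishes on the range of an order zero map from $M_2$.

\begin{prop}\label{p-div}
Let $C$ be a unital $C^\ast$-algebra without characters. Suppose that for every $N$ there are $N$ unital $\ast$-homomorphisms $C\to B$ with commuting ranges. Then $B$ has a divisible unit.
\end{prop}

For minimal tensor powers of a separable algebra, a stronger conclusion is proved in \cite{OA2}: the infinite tensor power contains the Jiang--Su algebra unitally. That result is used in \cite{BG}. We give a direct proof of the weaker property that we need. Write $\{a,b\}=ab+ba$.

\begin{lemma}\label{l-squarezero}
Let $C$ be a unital $C^\ast$-algebra without characters, and $\eps>0$. There are $y_1,\dots,y_m\in C$ such that each $y_l$ has square zero and anticommutes with a unitary of $C$, and $\|1-\sum_l\{y_l,y_l^*\}\|\le\eps$.
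\end{lemma}

\begin{proof}
Sums of this form make up a convex cone. By the Hahn--Banach theorem it is enough to show that $1$ lies in its weak closure.

Since $C^{**}$ has no abelian summand, the type decomposition provides a unital $\ast$-homomorphism $M_2\oplus M_3\to C^{**}$. So $1$ is a positive combination of elements $\{v,v^*\}$, where $v\in C^{**}$ is a partial isometry with $v^2=0$. Given such a $v$, use Kaplansky's theorem to choose contractions $v_\alpha$ and $s_\alpha=s_\alpha^*$ in $C$ converging $\ast$-strongly to $v$ and $vv^*-v^*v$. Let $f(t)=\max(2t-1,0)$ and
\[
y_\alpha=f(s_\alpha)\,v_\alpha\, f(-s_\alpha).
\]
Then $y_\alpha^2=0$ and $y_\alpha\to v$ $\ast$-strongly, so $\{y_\alpha,y_\alpha^*\}\to\{v,v^*\}$ weakly. Let $\omega\colon[-1,1]\to\mathbb T$ be continuous, equal to $1$ on $[1/2,1]$ and to $-1$ on $[-1,-1/2]$. The unitary $\omega(s_\alpha)$ anticommutes with $y_\alpha$.
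\end{proof}

\begin{proof}[Proof of Proposition \ref{p-div}]
Let $\eps>0$, take $y_1,\dots,y_m$ from the lemma, and let $M>0$ bound the norms of the $\{y_l,y_l^*\}$. Given $r$, choose $N$ with $mMr/N\le\eps$, and homomorphisms $\rho_1,\dots,\rho_N\colon C\to B$ with commuting ranges.

Fix $l$, write $y=y_l$, and let $w$ be a unitary anticommuting with $y$. We apply the Jordan--Wigner transformation. For $1\le c\le N$ put
\[
a_c=\rho_1(w)\cdots\rho_{c-1}(w)\rho_c(y),\qquad t_c=\rho_c(\{y,y^*\}).
\]
Since $\{y,y^*\}$ commutes with $y$ and $w$, the $t_c$ commute with each other and with all the $a_d$. Moreover
\[
\{a_c,a_d\}=0,\qquad \{a_c,a_d^*\}=\delta_{cd}\,t_c .
\]

Let $\Omega$ be the set of $s\in[0,M]^N$ with $\sum_cs_c\ge Mr$. A point of $\Omega$ has at least $r$ non-zero coordinates, while a non-zero polynomial of degree less than $r$ has fewer than $r$ roots. So for $s\in\Omega$ the form $\sum_cs_c\xi_c\zeta_c$ is positive definite on the real span of the vectors $(c^j)_{1\le c\le N}$, $0\le j<r$. The Gram--Schmidt process gives real continuous functions $\xi_{jc}$ on $\Omega$ with
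\[
\sum_cs_c\,\xi_{ic}(s)\,\xi_{jc}(s)=\delta_{ij}\qquad(0\le i,j<r).
\]
Extend them continuously to $[0,M]^N$. Let $h=\frac1N(\sum_ct_c-Mr)_+$, let $p\in B''$ be its support projection, and put
\[
b_j=p\sum_c\xi_{jc}(t_1,\dots,t_N)\,a_c .
\]
Then $\{b_i,b_j\}=0$ and $\{b_i,b_j^*\}=\delta_{ij}p$. These are the canonical anticommutation relations, so they define a $\ast$-homomorphism $\pi\colon M_{2^r}\to B''$ with $\pi(1)=p$. Its range commutes with $h$ and is contained in $pB$. Hence $\psi_l=h\pi$ is an order zero map into $B$, and
\[
\Big\|\psi_l(1)-\frac1N\sum_c\rho_c(\{y_l,y_l^*\})\Big\|\le\frac{Mr}{N}.
\]
Summing over $l$ gives $\|1-\sum_l\psi_l(1)\|\le2\eps$.
\end{proof}

\section{Micro-supported actions and selflessness}\label{s-main}

\subsection{Preliminaries}

We begin with a combinatorial property of boundaries. It is a weak form of Ozawa's property $\mathrm{P_{PHP}}$ \cite{Oz}, which requires disjointness and overlaps of size $o(\sqrt k)$. Here overlaps of size $\eps k$ are allowed.

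\begin{lemma}\label{l-comb}
Let $Z$ be an $H$-boundary without isolated points, $O\subset Z$ a non-empty open set, and $\eps>0$. For all large $k$ there are $g_1,\dots,g_k\in H$ and subsets $A_j,B_j\subset O$, with $A_j\cap B_j=\varnothing$, such that every point of $Z$ lies in
\[
C_j=A_j\cup B_j\cup g_j^{-1}(Z\setminus A_j)\cup g_j(Z\setminus B_j)
\]
for at most $\eps k$ indices $j$.
\end{lemma}

\begin{proof}
Fix $n\ge4/\eps$. We first claim that for every non-empty open $W\subset Z$ there is a finitely supported probability measure $\mu_W$ on $H$ such that
\[
\mu_W\{h:hz\notin W\}\le 1/n\qquad\text{for all }z\in Z.
\]
Take a continuous function $0\le f\le1_W$ which attains the value $1$. It suffices to find a convex combination of translates of $f$ that exceeds $1-1/n$ everywhere. If there were none, the Hahn--Banach theorem would give a probability measure $\nu$ with $\int f(hz)\,d\nu(z)\le1-1/n$ for all $h$. This is impossible in a boundary.

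Choose pairwise disjoint non-empty open sets $W_1,W_1',\dots,W_n,W_n'$ in $O$. Pick $i\le n$ uniformly at random, and then independent elements $h,h'$ with laws $\mu_{W_i}$ and $\mu_{W'_i}$. Put $(g,A,B)=(hh'^{-1},W_i,W_i')$. For fixed $z$, each of the events
\[
z\in A\cup B,\qquad gz\notin A,\qquad g^{-1}z\notin B
\]
has probability at most $1/n$. For the second one condition on $(i,h')$, and for the third on $(i,h)$. The triple $(g,A,B)$ takes finitely many values. So for large $k$ its law is within $1/n$, in total variation, of the empirical law of a list of $k$ of these values. This list has the required property.
\end{proof}

The second ingredient is a standard property of random unitaries.

\begin{lemma}\label{l-random}
For every $\eta\in(0,1)$ there is $\eps>0$ with the following property. For every $n$ and all large $k$, there are unitaries $w_1,\dots,w_n\in M_k$ such that $\|p\,w_i^*w_{i'}\,p\|\le\eta$ for all $i\ne i'$ and all diagonal projections $p$ of rank at most $\eps k$.
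\end{lemma}

\begin{proof}
Take independent Haar distributed unitaries. For $i\neq i'$ and unit vectors $\xi,\zeta$, the probability that $|\langle w_i^*w_{i'}\xi,\zeta\rangle|>\eta/2$ equals $(1-\eta^2/4)^{k-1}$. It suffices to treat projections of rank $s=\lfloor\eps k\rfloor$. The unit sphere of $\C^s$ has a $\frac14$-net with at most $9^{2s}$ points, and the norm of an $s\times s$ matrix is at most twice its largest coefficient on this net. So the probability of failure is at most
\[
n^2\binom ks\,9^{4s}\,(1-\eta^2/4)^{k-1}\le n^2\,(9^4e/\eps)^{\eps k}\,(1-\eta^2/4)^{k-1}.
\]
If $\eps$ is small enough in terms of $\eta$, this tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{From boundaries to isometries}

In this paragraph $H$ is a subgroup of $G$, $Z$ is an $H$-boundary without isolated points, and $\beta\colon G\to Z$ is an $H$-equivariant map. For $W\subset Z$ let $P_W$ be the projection of $\ell^2G$ onto $\ell^2(\beta^{-1}(W))$, so that $\lambda_hP_W\lambda_h^*=P_{hW}$ for $h\in H$. Let $\mathcal R$ be the $C^\ast$-algebra generated by $\Cr(H)$ and all the $P_W$.

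\begin{prop}\label{p-key}
Let $O\subset Z$ be a non-empty open set, and $\delta>0$. For all large $k$ there are $x\in M_k\otimes\Cr(H)$ and $T\in M_k\otimes\mathcal R$ such that
\[
T=(1\otimes P_O)T,\qquad\|T^*T-1\|\le\delta,\qquad\|x-T-T^*\|\le\delta .
\]
\end{prop}

The proof splits group elements into an outgoing and an incoming part, as in \cite{HP,Oz}. The overlaps left by Lemma \ref{l-comb} are removed by rotating the matrix coordinate, a step modelled on the zig-zag product \cite{RVW}.

\begin{proof}
Fix $n\ge2$ with $3/n\le\delta$ and $4/\sqrt{2n}\le\delta$. Let $\eps$ be given by Lemma \ref{l-random} for $\eta=n^{-2}$. For large $k$, take $w_1,\dots,w_n$ as in that lemma and $g_j,A_j,B_j,C_j$ as in Lemma \ref{l-comb}. We write $w_i$ for $w_i\otimes1$. Define
\[
D=\sum_je_{jj}\otimes\lambda_{g_j},\quad
P=\sum_je_{jj}\otimes P_{A_j},\quad
Q=\sum_je_{jj}\otimes P_{B_j},\quad
R=\sum_je_{jj}\otimes P_{C_j},
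\]
and put $P'=1-D^*PD$ and $Q'=1-DQD^*$. By the definition of $C_j$, the projections $P,Q,P',Q'$ lie under $R$. Also $PQ=0$.

Decompose $\C^k\otimes\ell^2G$ as a direct sum of copies of $\C^k$ indexed by $G$. On each copy, $R$ acts as a diagonal projection of rank at most $\eps k$. Therefore
\begin{equation}\label{e-orth}
\|Rw_i^*w_{i'}R\|\le n^{-2}\qquad(i\ne i').
\end{equation}
Put $R_i=w_iRw_i^*$. The norm of $\sum_iR_i$ equals that of the operator matrix $(R_iR_{i'})_{i,i'}$, so \eqref{e-orth} gives
\begin{equation}\label{e-sum}
\Big\|\sum_iR_i\Big\|\le1+n\cdot n^{-2}\le2 .
\end{equation}

Now let $S=PD+QD^*$ and $E=D-PD-DQ$. Then $S=RS=(1\otimes P_O)S$, and
\[
S^*S=2-P'-Q',\qquad D+D^*=S+S^*+E+E^* .
\]
Moreover $E=(Q'-P)D=D(P'-Q)$. Hence $\|E\|\le1$ and $E=RER$, so that $-2R\le E+E^*\le2R$. Define
\[
x=\frac1{\sqrt{2n}}\sum_iw_i(D+D^*)w_i^*,\qquad T=\frac1{\sqrt{2n}}\sum_iw_iSw_i^* .
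\]
Since $w_i$ commutes with $1\otimes P_O$, we have $T=(1\otimes P_O)T$. By \eqref{e-sum},
\[
\|x-T-T^*\|=\frac1{\sqrt{2n}}\Big\|\sum_iw_i(E+E^*)w_i^*\Big\|\le\frac4{\sqrt{2n}}\le\delta .
\]
Finally
\[
T^*T-1=-\frac1{2n}\sum_iw_i(P'+Q')w_i^*+\frac1{2n}\sum_{i\ne i'}w_iS^*(Rw_i^*w_{i'}R)Sw_{i'}^* .
\]
The first term has norm at most $2/n$, by \eqref{e-sum} and $0\le P'+Q'\le2R$. The second has norm at most $1/n$, by \eqref{e-orth} and $\|S\|^2\le2$.
\end{proof}

\subsection{From rigid stabilizers to selflessness}

We now let $G$ be a countable group of homeomorphisms of a Hausdorff space $X$. Theorem \ref{t-main} will follow from the next statement.

\begin{thm}\label{t-div}
Suppose that $\Cr(G_U)$ has a divisible unit for every non-empty open $U\subset X$. Then every countable subgroup of $\homeo(X)$ containing $G$ is completely $C^\ast$-selfless, and so are all its rigid stabilizers.
\end{thm}

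The following lemma provides the boundary to which Proposition \ref{p-key} will be applied, and leaves one rigid stabilizer untouched.

\begin{lemma}\label{l-beta}
Suppose that all rigid stabilizers of $G$ are non-amenable, and let $\Phi\subset G\setminus\{1\}$ be finite and non-empty. There exist a rigid stabilizer $L$, a subgroup $H$ commuting with $L$, an $H$-boundary $Z$ without isolated points, a map $\beta\colon G\to Z$ and a non-empty open set $O\subset Z$ such that:
\begin{enumerate}
\item $\beta(h\ell y)=h\beta(y)$ for all $h\in H$, $\ell\in L$ and $y\in G$;
\item $g\beta^{-1}(O)\cap\beta^{-1}(O)=\varnothing$ for all $g\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi=\{g_1,\dots,g_s\}$. Rigid stabilizers are non-trivial, so $X$ has no isolated points. By \cite[Lemma 3.1]{LM1} there are non-empty open sets $U_i$ such that the $2s$ sets $U_i$, $g_iU_i$ are pairwise disjoint. After shrinking $U_1$, we find a non-empty open set $V$ disjoint from all of them. Put
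\[
L=G_V,\qquad H=\prod_iG_{U_i}\times G_{g_iU_i},\qquad Z=\prod_iZ_i\times Z_i,
\]
where $Z_i=\partial_FG_{U_i}$. The group $G_{U_i}$ acts on the first copy of $Z_i$. An element $a\in G_{g_iU_i}$ acts on the second copy as $g_i^{-1}ag_i$. Then $Z$ is an $H$-boundary, because the marginals of a measure can be contracted independently. It has no isolated points, since $G_{U_1}$ is non-amenable.

Let $N_i$ be the subgroup of $G$ fixing $U_i$ pointwise. It commutes with $G_{U_i}$ and meets it trivially, so $G_{U_i}\times N_i$ acts freely on $G$ by left multiplication. Hence there is a map $\beta_i\colon G\to Z_i$ which is $G_{U_i}$-equivariant and $N_i$-invariant. The map $\beta_i'(y)=\beta_i(g_i^{-1}y)$ is then $G_{g_iU_i}$-equivariant, and invariant under the elements fixing $g_iU_i$ pointwise. As our open sets are pairwise disjoint, $\beta=(\beta_i,\beta_i')_i$ satisfies (i).

Choose disjoint non-empty open sets $O_i,O_i'\subset Z_i$, and let $O=\prod_iO_i\times O_i'$. If both $y$ and $g_iy$ were in $\beta^{-1}(O)$, the point $\beta_i(y)=\beta_i'(g_iy)$ would lie in $O_i\cap O_i'$. This proves (ii).
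\end{proof}

\begin{proof}[Proof of Theorem \ref{t-div}]
The hypothesis passes to overgroups of $G$, and to each $G_U$ acting on $U$. So it is enough to treat $G$ itself. Note that all rigid stabilizers are non-amenable, since their reduced $C^\ast$-algebras have no characters.

Fix a finite non-empty $\Phi\subset G\setminus\{1\}$ and $\eps\in(0,1)$. By Lemma \ref{l-ozawa} it suffices to find $x\in\Cr(G)$ and $T\in\B(\ell^2G)$ with
\begin{equation}\label{e-goal}
\|T^*T-1\|\le3\eps,\qquad\|x-T-T^*\|\le2\eps,\qquad T^*\lambda_gT=0\quad(g\in\Phi).
\end{equation}
Take $L,H,Z,\beta,O$ from Lemma \ref{l-beta}. We make three choices, in this order.
\begin{itemize}
\item Let $m$ be given by the divisibility of the unit of $\Cr(L)$, for this $\eps$.
\item Choose pairwise disjoint non-empty open sets $O_1,\dots,O_m\subset O$. Apply Proposition \ref{p-key} to each $O_l$ with $\delta=\eps/m$. For a common large $k=2^r$ we obtain $x_l\in M_k\otimes\Cr(H)$ and $T_l\in M_k\otimes\mathcal R$.
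\item Choose order zero maps $\psi_l=h_l\pi_l\colon M_k\to\Cr(L)$, $1\le l\le m$, with $\|1-\sum_lh_l\|\le\eps$. In particular $\|h_l\|\le2$.
\end{itemize}

The algebra $\mathcal R$ commutes with $\Cr(L)$, because $H$ commutes with $L$ and $\beta$ is $L$-invariant. So $a\otimes b\mapsto\pi_l(a)b$ defines a $\ast$-homomorphism $\sigma_l\colon M_k\otimes\mathcal R\to\B(\ell^2G)$, whose range commutes with $h_l$. Set
\[
x=\sum_lh_l^{1/2}\sigma_l(x_l),\qquad S_l=h_l^{1/2}\sigma_l(T_l),\qquad T=\sum_lS_l .
\]
Then $x\in\Cr(G)$, since $h_l^{1/2}\pi_l(M_k)\subset\Cr(L)$. Also $\|x-T-T^*\|\le\sqrt2\,m\delta\le2\eps$.

The projection $P_{O_l}$ commutes with $h_l$ and with the range of $\pi_l$, so $S_l=P_{O_l}S_l$. Thus the $S_l$ have mutually orthogonal ranges, although the maps $\psi_l$ need not commute with each other. It follows that
\[
T^*T=\sum_lh_l\,\sigma_l(T_l^*T_l).
\]
This is within $2m\delta=2\eps$ of $\sum_lh_l$, hence within $3\eps$ of $1$. Finally $T=P_OT$, and $P_O\lambda_gP_O=0$ for $g\in\Phi$ by Lemma \ref{l-beta}(ii). This proves \eqref{e-goal}.
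\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Assume (i), so that $C=\prod_W\Cr(G_W)$ has no character. Then each $G_W$ is non-amenable, and $X$ has no isolated points. A non-empty open set $U$ therefore contains $N$ disjoint non-empty open subsets, for every $N$. The corresponding coordinates of $C$ give $N$ unital $\ast$-homomorphisms $C\to\Cr(G_U)$ with commuting ranges. By Proposition \ref{p-div}, $\Cr(G_U)$ has a divisible unit, and Theorem \ref{t-div} gives (iii).

Clearly (iii) implies (ii). Assume (ii). The group $G_U\ast\Z$ contains a free group of rank $4$, whose reduced $C^\ast$-algebra thus embeds unitally in $\Cr(G_U)^\U$. If $u_1,\dots,u_4$ are the free generators, the group commutators $c=[u_1,u_2]$ and $d=[u_3,u_4]$ generate a free group of rank $2$. Kesten's formula gives $\|c+c^*+d+d^*\|=2\sqrt3<7/2$. Unitaries of an ultrapower lift to unitaries. So each $\Cr(G_U)$, and hence the product of these algebras, contains four unitaries for which $\|c+c^*+d+d^*\|\le7/2$. A character would take the value $4$ on this element. This proves (i).
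\end{proof}

\section{Applications}\label{s-appl}

\subsection{Quasitraces}

We use the following facts from \cite{BH} and \cite[\S3]{Ha1}. A quasitrace $q$ is continuous and monotone, and it extends uniquely to matrix algebras. The set $\{a:q(a^*a)=0\}$ is a closed ideal, and $q$ descends to the quotient.

\begin{proof}[Proof of Theorem \ref{t-quasi}]
Put $A=\Cr(G)$. The group $G$ acts freely on $Z=\partial_FG$ \cite{KK,BKKO}. Let $\beta\colon G\to Z$ be an orbit map. For each finite $\Phi\subset G\setminus\{1\}$ there is a non-empty open $O\subset Z$ with $gO\cap O=\varnothing$ for $g\in\Phi$. Proposition \ref{p-key}, applied with $H=G$, therefore provides the sequences required in Lemma \ref{l-ozawa}. We obtain an embedding
\[
\theta\colon\Cr(G\ast\Z)\to\prod\nolimits_\U(M_{k_n}\otimes A)
\]
extending the diagonal embedding of $A$.

Let $q$ be a quasitrace on $A$, and $q_n$ its normalized extension to $M_{k_n}\otimes A$. Then $\lim_\U q_n$ is a quasitrace on the $\ell^\infty$-product, and it descends to the ultraproduct. Composing with $\theta$ extends $q$ to a quasitrace on $\Cr(G\ast\Z)$. Now $G\ast\Z$ is $C^\ast$-selfless, as is every non-elementary free product \cite{Oz}. So its only quasitrace is the canonical trace \cite[Theorem 3.1]{Ro1}, and $q=\tau$.

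For a simple unital $C^\ast$-algebra, almost unperforation of the Cuntz semigroup is equivalent to strict comparison with respect to quasitraces \cite{Ror2}. Robert proved that a simple, unital, infinite-dimensional $C^\ast$-algebra with a unique trace, and with strict comparison for this trace, is selfless \cite[Theorem 1.1]{Ro2}. Together with \cite[Theorem 3.1]{Ro1}, this gives the last equivalence in the theorem. Finally $A\otimes M_{2^\infty}$ is simple and has an almost unperforated Cuntz semigroup \cite{Ror1}. It has a unique quasitrace, by continuity and uniqueness of matrix extensions. So it is selfless.
\end{proof}

\subsection{Tarski numbers}

\begin{proof}[Proof of Corollary \ref{c-tarski}]
We show that a family $(H_i)$ with Tarski numbers at most $n$ is $C^\ast$-uniformly non-amenable. Collect the paradoxical decompositions, allowing empty pieces. This gives mutually orthogonal projections $p_1,\dots,p_n,q_1,\dots,q_n$ in $\prod_i\ell^\infty(H_i)$, and unitaries $u_j,v_j$ in $\prod_i\Cr(H_i)$, with
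\[
\sum_ju_jp_ju_j^*=1=\sum_jv_jq_jv_j^* .
\]
A character of $\prod_i\Cr(H_i)$ would extend to a state $\varphi$ on $\prod_i\B(\ell^2H_i)$, with the $u_j$ and $v_j$ in its multiplicative domain. Then $2=\sum_j\varphi(p_j+q_j)\le1$, which is absurd. Theorem \ref{t-main} now applies. For the second assertion, recall that the Tarski number of a group is at most that of any of its subgroups.
\end{proof}

\subsection{Actions with many disjoint translates}

\begin{proof}[Proof of Theorem \ref{t-automatic}, cases (i)--(iii)]
In case (i), $G_U$ contains arbitrarily many commuting conjugates of the non-amenable group $G_W$. Proposition \ref{p-div} with $C=\Cr(G_W)$ shows that $\Cr(G_U)$ has a divisible unit, and Theorem \ref{t-div} applies. We reduce the next two cases to (i).

In case (ii), choose a non-empty open set $W$ which is not dense. By minimality and extreme proximality, every non-empty open set contains a translate of $W$. Since $X$ has no isolated points, it contains arbitrarily many disjoint ones.

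In case (iii), let $I$ be an open interval whose closure is an arc contained in $U$, and let $g\in G_I$ be non-trivial. Then $g$ fixes the endpoints of $I$, so it is increasing on $I$. If $gz\ne z$, the open interval between $z$ and $gz$ has pairwise disjoint images under the powers of $g$, all contained in $I$.
\end{proof}

\subsection{Topological full groups}

Let $\Gamma$ act minimally on the Cantor set $X$, and let $G$ be the topological full group. A \textbf{tower} of height $n$ consists of disjoint non-empty clopen sets $W_1,\dots,W_n$, together with identifications $W_1\to W_j$ given locally by elements of $\Gamma$. Permuting the levels of a tower gives a copy of $\Alt(n)$ in $G$.

\begin{lemma}\label{l-towers}
For every $n$, every non-empty clopen set $W$ is partitioned by finitely many towers of height at least $n$.
\end{lemma}

\begin{proof}
Orbits are dense and $X$ has no isolated points, so $W$ contains a tower $W_1,\dots,W_n$. By minimality and compactness, the rest of $W$ splits into finitely many clopen sets $Y_t$ such that $\gamma_tY_t\subset W_1$ for some $\gamma_t\in\Gamma$. Consider the partition of $W_1$ generated by the sets $\gamma_tY_t$. For each atom $E$, form the tower consisting of the $n$ copies of $E$ in the $W_j$, and of the sets $\gamma_t^{-1}E$ for those $t$ with $E\subset\gamma_tY_t$. These towers partition $W$.
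\end{proof}

\begin{proof}[Proof of Theorem \ref{t-automatic}, case (iv)]
By Theorem \ref{t-div} it suffices to show that $\Cr(G_U)$ has a divisible unit for every non-empty clopen $U$. For a finite subgroup $Q$, let $p_Q=|Q|^{-1}\sum_{g\in Q}\lambda_g$.

Fix $\eps>0$. Choose a tower in $U$ of height $s$, such that $Q=\Alt(s)$ satisfies $\tau(p_Q)=|Q|^{-1}<\eps$. The group $G_U$ is $C^\ast$-simple by \cite[Corollary 1.3]{LM1}. So $\tau(p_Q)$ lies in the closed convex hull of the $G_U$-conjugates of $p_Q$ \cite{Ha2,Ke}. Hence there are unitaries $u_1,\dots,u_{m_1}\in\Cr(G_U)$ with
\[
\frac1{m_1}\sum_iu_ip_Qu_i^*\le\eps .
\]
Fix also an integer $m_2\ge1/\eps$.

Now let $k=2^r$. Partition the first level of our tower into towers of heights $n_t\ge n$, and copy this partition to all $s$ levels. We obtain a subgroup $Q'=\prod_t\Alt(sn_t)$ of $G_U$ containing $Q$. If $n$ is large, every non-trivial irreducible representation of $Q'$ has dimension at least $km_2$. Thus $(1-p_{Q'})\Cr(Q')$ is a direct sum of algebras $M_d$ with $d\ge km_2$.

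In each summand choose $m_2$ mutually orthogonal projections, whose rank is the remainder of $d$ modulo $k$. The complement of each of them is the unit of a copy of $M_k$. Taking direct sums, we get $\ast$-homomorphisms $\pi_1,\dots,\pi_{m_2}\colon M_k\to\Cr(Q')$ with
\[
0\le1-\frac1{m_2}\sum_j\pi_j(1)\le p_{Q'}+\frac1{m_2}\le p_Q+\eps .
\]
The order zero maps $\psi_{ij}=(m_1m_2)^{-1}u_i\pi_j(\cdot)u_i^*$ therefore satisfy $\|1-\sum_{i,j}\psi_{ij}(1)\|\le2\eps$. Their number does not depend on $r$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{c-examples}]
The rigid stabilizers of $V$ and $nV$ contain non-abelian free subgroups \cite[\S4.1]{LM1}. So do those of a branch group which contains such a subgroup \cite[\S4.4]{LM1}. If $G$ is regular branch over a finite index subgroup $K$, each rigid stabilizer contains a copy of $K$, and $K$ is non-amenable when $G$ is. In all these cases the Tarski numbers of the rigid stabilizers are bounded, so (i) and (iii) follow from Corollary \ref{c-tarski}.

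The groups in (ii) act on the line or the circle with non-amenable rigid stabilizers \cite[\S4.2]{LM1}. The groups in (iv) have non-amenable rigid stabilizers by \cite[\S4.5]{LM1}. Theorem \ref{t-automatic} applies to both families. Finally every rigid stabilizer of $F$, acting on the circle, contains a copy of $F$. So the last assertion follows from \cite{OA1} and Corollary \ref{c-tarski}.
\end{proof}

\begin{thebibliography}{BKKO}

\bibitem[AGKP]{AGKP} T.~Amrutam, D.~Gao, S.~Kunnawalkam Elayavalli and G.~Patchell, \emph{Strict comparison in reduced group $C^\ast$-algebras}, Invent. Math. 242 (2025), 639--657.

\bibitem[Ar]{Ar} R.~Arimoto, \emph{$C^\ast$-selflessness of groups of homeomorphisms}, arXiv:2609.29399.

\bibitem[Be]{Be} J.~Bell, \emph{Virtual $C^\ast$-selflessness}, arXiv:2612.03516.

\bibitem[BH]{BH} B.~Blackadar and D.~Handelman, \emph{Dimension functions and traces on $C^\ast$-algebras}, J. Funct. Anal. 45 (1982).

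\bibitem[BKKO]{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$C^\ast$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES 126 (2017).

\bibitem[BO]{BO} N.~Brown and N.~Ozawa, \emph{$C^\ast$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[BG]{BG} C.~Bruce and S.~Geffen, \emph{$C^\ast$-selflessness and $\mathcal Z$-stability for Thompson's group $F$}, arXiv:2610.28473.

\bibitem[Ha1]{Ha1} U.~Haagerup, \emph{Quasitraces on exact $C^\ast$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

\bibitem[Ha2]{Ha2} U.~Haagerup, \emph{A new look at $C^\ast$-simplicity and the unique trace property of a group}, Abel Symp. 12, Springer, 2016.

\bibitem[HP]{HP} U.~Haagerup and G.~Pisier, \emph{Bounded linear operators between $C^\ast$-algebras}, Duke Math. J. 71 (1993).

\bibitem[KK]{KK} M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced $C^\ast$-algebras of discrete groups}, J. Reine Angew. Math. 727 (2017).

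\bibitem[Ke]{Ke} M.~Kennedy, \emph{An intrinsic characterization of $C^\ast$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[KP]{KP} D.~Kerr and S.~Petrakos, \emph{Topological full groups and stable rank one}, arXiv:2607.04300.

\bibitem[KR]{KR} E.~Kirchberg and M.~R{\o}rdam, \emph{When central sequence $C^\ast$-algebras have characters}, Internat. J. Math. 26 (2015).

\bibitem[LM1]{LM1} A.~Le Boudec and N.~Matte Bon, \emph{Subgroup dynamics and $C^\ast$-simplicity of groups of homeomorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[LM2]{LM2} A.~Le Boudec and N.~Matte Bon, \emph{A commutator lemma for confined subgroups and applications to groups acting on rooted trees}, arXiv:2006.08677.

\bibitem[OA1]{OA1} OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, 2026, github.com/openai/math.

\bibitem[OA2]{OA2} OpenAI, \emph{The Kirchberg--R{\o}rdam character criterion}, preprint, 2026, github.com/openai/math.

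\bibitem[OA3]{OA3} OpenAI, \emph{A counterexample to Kaplansky's quasitrace conjecture and failure of tensor-product stable finiteness}, preprint, 2026, github.com/openai/math.

\bibitem[Oz]{Oz} N.~Ozawa, \emph{Proximality and selflessness for group $C^\ast$-algebras}, arXiv:2508.07938.

\bibitem[PS]{PS} W.~Paschke and N.~Salinas, \emph{$C^\ast$-algebras associated with free products of groups}, Pacific J. Math. 82 (1979).

\bibitem[RVW]{RVW} O.~Reingold, S.~Vadhan and A.~Wigderson, \emph{Entropy waves, the zig-zag graph product, and new constant-degree expanders}, Ann. of Math. 155 (2002).

\bibitem[Ro1]{Ro1} L.~Robert, \emph{Selfless $C^\ast$-algebras}, Adv. Math. 478 (2025), 110409.

\bibitem[Ro2]{Ro2} L.~Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem[RR]{RR} L.~Robert and M.~R{\o}rdam, \emph{Divisibility properties for $C^\ast$-algebras}, Proc. Lond. Math. Soc. 106 (2013).

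\bibitem[R{\o}1]{Ror1} M.~R{\o}rdam, \emph{On the structure of simple $C^\ast$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. 107 (1992).

\bibitem[R{\o}2]{Ror2} M.~R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing $C^\ast$-algebras}, Internat. J. Math. 15 (2004).

\bibitem[STW]{STW} C.~Schafhauser, A.~Tikuisis and S.~White, \emph{Nuclear $C^\ast$-algebras: 99 problems}, arXiv:2506.10902.

\bibitem[Vi]{Vi} I.~Vigdorovich, \emph{Selfless reduced $C^\ast$-algebras of linear groups}, Proc. Lond. Math. Soc. 133 (2026), e70180.

\bibitem[WZ]{WZ} W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. 2 (2009).

\end{thebibliography}

\end{document}
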